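\documentclass[11pt, leqno]{article}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\Ha}{\mathcal H}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Traces of $W^{m,1}$ on Ahlfors regular sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The theorem of Jonsson and Wallin describes the traces of
$W^{m,p}(\R^n)$ on Ahlfors $d$-regular sets when $1<p<\infty$. We settle
the endpoint $p=1$ for every compact $d$-regular set with $d\le n-1$ and
every order $m>n-d$. No rectifiability or connectivity is assumed. The
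traces are those of the Besov space $B^m_{1,1}(\R^n)$, and are
characterized by the integrability of a one-dimensional variation along
scales. We also determine the sets which admit a bounded linear extension
operator. The bound $d\le n-1$ is sharp.
\end{abstract}

\section{Introduction and main results}

The description of the restrictions of smooth functions, and of their
derivatives, to a closed set $\Gamma\subset\R^n$ goes back to Whitney
\cite{Wh}. For the Sobolev space $W^{m,p}(\R^n)$ with $p>n$, arbitrary
closed sets are treated in \cite{FIL, Sh}. The classical result covering
all exponents $p\in(1,\infty)$ is due to Jonsson and Wallin \cite{JW}, and
concerns Ahlfors regular sets.

Throughout the paper, $n\ge2$, $0<d<n$, and $\Gamma$ is a compact set,
normalized to have diameter $1$, which is \emph{$d$-regular}. This means
that the measure $\sigma=\Ha^d|_\Gamma$ satisfies
\[
c_0^{-1}r^d\le\sigma(B(x,r))\le c_0r^d\qquad\text{for $x\in\Gamma$ and $0<r\le1$.}
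\]
According to \cite{JW}, if $1<p<\infty$ and $m>(n-d)/p$, then the trace
space of $W^{m,p}(\R^n)$ is a Besov space of order $m-(n-d)/p$ on $\Gamma$,
which is also the trace space of $B^m_{p,p}(\R^n)$.

The proof represents Sobolev functions as Bessel potentials, and leaves out
the case $p=1$. In that case the classical results concern flat or smooth
hypersurfaces. The trace space of $W^{1,1}$ is $L^1$ \cite{Ga}, but no
bounded linear extension operator exists \cite{Pe}. For $m\ge2$, the trace
of a function in $W^{m,1}$ belongs to $B^{m-1}_{1,1}$ \cite{Us, MR}, and
the normal derivative of a function in $W^{2,1}$ vanishing on the
hypersurface can be any integrable function \cite{De}. Recent work on
regular sets deals with weighted first-order spaces with $p=1$ \cite{Ty},
and with limiting Besov spaces of order less than one \cite{Ch}. To our
knowledge, the problem for $W^{m,1}$ with $m\ge2$ has remained open.

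Our purpose is to solve it whenever $d\le n-1$. The case $m=2$, $d=n-1$
already shows the main difficulty. Our results imply that
\begin{equation}\label{model}
\int_\Gamma\int_0^1\ \inf_{P\ \mathrm{affine}}\ \fint_{B(x,r)}|u-P|\,d\sigma\,
\frac{dr}{r^2}\,d\sigma(x)\le C\|u\|_{W^{2,1}(\R^n)}.
\end{equation}
The Poincar\'e and trace inequalities bound each dyadic range of $r$ by the
right-hand side, but these bounds cannot be summed. In fact, \eqref{model}
is false if the inner average is taken with respect to Lebesgue measure, as
one sees by smoothing $|x_n|$ near a disc in $\{x_n=0\}$. On a hyperplane,
one proves \eqref{model} by working on one side only. A general regular set
has no sides, and may disconnect space at all scales.

To state the results, assume that
\[
s=m-(n-d)>0,
\]
and set $r_k=2^{-k}$. A \emph{jet} is an array $F=(f_\alpha)_{|\alpha|\le s}$
of Borel functions in $L^1(\sigma)$. By the inequalities of Maz'ya and of
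Meyers and Ziemer \cite{Ma, MZ}, the map
$u\mapsto(\partial^\alpha u|_\Gamma)_{|\alpha|\le s}$ extends from
$C_0^\infty(\R^n)$ to a bounded operator $\Tr$ from $W^{m,1}(\R^n)$ into
$L^1(\sigma)$. We write $F=(F^\circ,F^\top)$, where
$F^\circ=(f_\alpha)_{|\alpha|<s}$ and $F^\top=(f_\alpha)_{|\alpha|=s}$.
Thus $F^\top$ takes values in the Euclidean space $X$ of symmetric
$s$-tensors, with the convention that $X=\{0\}$ if $s$ is not an integer.
If $P$ is a polynomial of degree at most $s$, we set
$P^\top=(\partial^\alpha P)_{|\alpha|=s}\in X$. Given $A\in X$, define
\[
\omega_F(x,r;A)=\inf_{\deg P\le s,\ P^\top=A}\ \sum_{|\alpha|<s}
r^{|\alpha|-s}\fint_{B(x,r)}|f_\alpha-\partial^\alpha P|\,d\sigma .
\]
The \emph{cost at $x\in\Gamma$} of a sequence $(A_k)_{k\ge0}$ in $X$ is
\begin{equation}\label{cost}
|A_0|+\sum_{k=0}^\infty\big(|A_{k+1}-A_k|+\omega_F(x,r_k;A_k)\big).
\end{equation}
Let $VF(x)$ be the infimum of \eqref{cost} over all sequences converging to
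$F^\top(x)$. Let $V^\circ F(x)$ be the infimum over all sequences; it
depends only on $F^\circ$. The strict sublevel sets of these functions are
projections of Borel sets, and hence are $\sigma$-measurable. Note that the
minimization is performed separately at each point. We set
\[
\|F\|_{\mathcal T}=\|F\|_{L^1(\sigma)}+\|VF\|_{L^1(\sigma)} .
\]

\begin{theorem}\label{main}
Let $\Gamma$ be $d$-regular, with $0<d\le n-1$, and let $m>n-d$. The
following conditions on a jet $F$ are equivalent:
\begin{itemize}
\item[\rm(i)] $F=\Tr u$ for some $u\in W^{m,1}(\R^n)$;
\item[\rm(ii)] $F=\Tr u$ for some $u\in B^m_{1,1}(\R^n)$;
\item[\rm(iii)] $VF\in L^1(\sigma)$.
\end{itemize}
The infimum of the norm of $u$, in either {\rm(i)} or {\rm(ii)}, is
equivalent to $\|F\|_{\mathcal T}$, up to constants depending only on
$n,m,d,c_0$.
\end{theorem}

When $d$ is an integer, the derivatives of order $s$ are tied to the lower
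ones, to an extent which depends on the geometry of $\Gamma$. For
$a\in\R^n$, let
\[
\beta(x,r;a)=\frac1r\fint_{B(x,r)}|a\cdot(y-\bar y)|\,d\sigma(y),
\qquad\text{where }\ \bar y=\fint_{B(x,r)}y\,d\sigma(y).
\]
We call $a$ a \emph{Dini normal} at $x$ if there exist vectors $a_k\to a$
such that
\[
\sum_{k=0}^\infty\big(|a_{k+1}-a_k|+\beta(x,r_k;a_k)\big)<\infty .
\]
The Dini normals at $x$ form a linear subspace $\N(x)$ of $\R^n$. We denote
by $S^s\N(x)\subset X$ its $s$-th symmetric power.

\begin{theorem}\label{normal}
Under the assumptions of Theorem \ref{main}, let $d$ be an integer, and let
$h\in L^1(\sigma;X)$. The jet $(0,h)$ is the trace of a function
$u\in W^{m,1}(\R^n)$ if and only if $h(x)\in S^s\N(x)$ for $\sigma$-a.e.\
$x$. In this case, $u$ can be chosen so that
$\|u\|_{W^{m,1}}\le C\|h\|_{L^1(\sigma)}$.
\end{theorem}

\begin{theorem}\label{linear}
Let the assumptions of Theorem \ref{main} be in force.
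\begin{itemize}
\item[\rm(i)] The range of the operator $u\mapsto(\Tr u)^\circ$ on
$W^{m,1}(\R^n)$ consists of those $F^\circ$ for which
$\|F^\circ\|_{L^1(\sigma)}+\|V^\circ F\|_{L^1(\sigma)}<\infty$. With this
norm on its range, the operator has a bounded linear right inverse.
\item[\rm(ii)] Let $d$ be an integer. The full operator $\Tr$, with range
normed by $\|\cdot\|_{\mathcal T}$, has a bounded linear right inverse if
and only if $\N(x)=\{0\}$ for $\sigma$-a.e.\ $x$.
\end{itemize}
\end{theorem}

\begin{remark}
The assumption $d\le n-1$ is sharp. For every $d\in(n-1,n)$, the
implication from (i) to (iii) in Theorem \ref{main} fails for some
$d$-regular set; see Proposition \ref{sharp}. No such threshold appears
when $p>1$. We do not describe the traces on those sets.
\end{remark}

\begin{remark}
If $d$ is not an integer, then $VF(x)=\sum_k\omega_F(x,r_k;0)$, and the
trace space is the Besov space of order $s$ from \cite{JW}. If $\Gamma$ is
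a smooth submanifold, then $\N(x)$ is its normal space, and our theorems
correspond to those of Uspenskii, Demengel and Peetre, respectively. If
$d=n-1$, then $\N(x)\neq\{0\}$ exactly when the $L^1$ Jones numbers of
$\Gamma$ at $x$ are summable. In particular, every purely unrectifiable
$(n-1)$-regular set admits a bounded linear extension operator for all
$m\ge2$; see Proposition \ref{codim}.
\end{remark}

Our proof has two main ingredients. The first, in Section \ref{osc}, shows
that the oscillations of a function in $W^{1,1}$ are summable over all the
places and scales where $\Gamma$ is not flat. It reduces to the flatness
estimates of David, Jerison and Semmes by way of an extremal set. The use
of a variational problem to produce a quantitatively rectifiable boundary
is due to David and Semmes \cite{DS2}. At the flat scales we stay on one
side of $\Gamma$, and use the extra power of the distance carried by Taylor
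remainders, as in \cite{Us, MR} and in the Hardy inequalities of
\cite{CDW, CI}.

The second ingredient, in Section \ref{chase}, is needed for the extension.
Nearly optimal sequences in \eqref{cost} at nearby points may be unrelated.
They can be made to agree if each term is chosen with no knowledge of finer
scales. This is an instance of the chasing problem of Friedman and Linial
\cite{FL}, solved for general convex costs in \cite{BLLS, Se}. We need a
solution which is linear in the data, and obtain it by adapting the
induction on dimension used for affine subspaces in \cite{FL, An}.

In what follows, $d\le n-1$ except in Proposition \ref{sharp}. The letters
$C$ and $c$ denote positive constants depending only on $n,m,d,c_0$.

\section{Oscillations at non-flat scales}\label{osc}

This section contains an inequality for first-order Sobolev functions,
Theorem \ref{key} below. We state it in terms of the dyadic cubes of David
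and Christ \cite{Cr, DS1}. These form Borel partitions $\D_k$ of $\Gamma$,
for $k\ge0$, each refining the previous one, with $\D_0=\{\Gamma\}$. For
some $\eta>0$, every $Q\in\D_k$ satisfies
$\operatorname{diam}Q\le r_k$, $\sigma(Q)\ge cr_k^d$, and
\begin{equation}\label{thin}
\sigma\big(\{x\in Q:\dist(x,\Gamma\setminus Q)\le tr_k\}\big)
\le Ct^\eta\sigma(Q)\qquad\text{for $t>0$.}
\end{equation}
Cubes of different generations are regarded as distinct. Given $Q\in\D_k$,
we fix $x_Q\in Q$, and set $r_Q=r_k$ and $B_Q=B(x_Q,20r_Q)$. Any fixed
dilates of the balls $B_Q$ of one generation have bounded overlap. We call
$Q$ \emph{flat} if there exists a unit vector $\nu_Q$ such that
\begin{equation}\label{flat}
|(y-x_Q)\cdot\nu_Q|\le r_Q/10\qquad\text{for $y\in\Gamma\cap2B_Q$.}
\end{equation}
The Lebesgue mean value of a function $v$ on a ball $B$ is denoted by $v_B$.

\begin{theorem}\label{key}
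For every $v\in C_0^\infty(\R^n)$,
\begin{equation}\label{keyineq}
\sum_{Q\ \mathrm{not\ flat}}\frac1{r_Q}\int_{B_Q}|v-v_{B_Q}|\,dx
\le C\int_{\R^n}|\nabla v|\,dx .
\end{equation}
\end{theorem}

The proof requires two lemmas and the following known result. A closed set
$\Sigma\subset\R^n$ is a \emph{Semmes surface} if, for all $z\in\Sigma$ and
$\rho>0$, the measure $\Ha^{n-1}(\Sigma\cap B(z,\rho))$ is comparable to
$\rho^{n-1}$, and $B(z,\rho)$ contains two balls of radius comparable to
$\rho$ lying in different components of $\R^n\setminus\Sigma$. Such a set
has big pieces of Lipschitz graphs \cite{Da, DJ}, and hence satisfies the
weak geometric lemma \cite{DS1}. Namely, let $Z_\varepsilon$ be the set of
those $(z,t)\in\Sigma\times(0,\infty)$ for which $\Sigma\cap B(z,t)$ does
not lie within distance $\varepsilon t$ of any hyperplane. Then
\begin{equation}\label{wgl}
\int_0^\rho\int_{\Sigma\cap B(z_0,\rho)}\mathbf 1_{Z_\varepsilon}(z,t)\,
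d\Ha^{n-1}(z)\,\frac{dt}t\le C_\varepsilon\,\rho^{n-1}
\qquad\text{for $z_0\in\Sigma$, $\rho>0$,}
\end{equation}
where $C_\varepsilon$ depends only on $\varepsilon$, $n$ and the constants
of $\Sigma$. In our Semmes surfaces, these constants will depend only on $n$.

\begin{lemma}\label{test}
Let $h\in L^\infty(\R^n)$ be nonzero and compactly supported. There exist a
ball $B$, of some radius $R$, a set $G\subset B$ and a Semmes surface
$\Sigma$ such that $\mathbf 1_G$ is a.e.\ constant on every ball disjoint
from $\Sigma\cap\overline B$, and
\begin{equation}\label{testineq}
\Big|\int_{\R^n}vh\,dx\Big|\le CR^{1-n}\Big|\int_Gh\,dx\Big|
\int_{\R^n}|\nabla v|\,dx\qquad\text{for $v\in C_0^\infty(\R^n)$.}
\end{equation}
\end{lemma}

\begin{proof}
We use standard facts on sets of finite perimeter \cite{Mg}. Let $\kappa$
be the supremum of $|\int_Eh|/\Per(E)$ over bounded sets $E$ of positive
measure. It is positive, and it is finite by the H\"older and isoperimetric
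inequalities. By the coarea formula, $|\int vh|\le\kappa\int|\nabla v|$. We
therefore have to estimate $\kappa$.

The supremum is attained. Indeed, intersection with a ball containing the
support of $h$ does not increase perimeter, so that a maximizing sequence
may be taken in that ball. Its perimeters are bounded. Its measures stay
away from zero, since $|\int_Eh|/\Per(E)\le C\|h\|_\infty|E|^{1/n}$.
Compactness and lower semicontinuity yield a maximizer $E$. Denote by
$\partial E$ the support of $|D\mathbf 1_E|$, and by $E^1$ and $E^0$ the
sets where $E$ has density $1$ and $0$.

Call an open ball $B$ \emph{reducing} if its center lies on $\partial E$,
$|D\mathbf 1_E|(\partial B)=0$, and
\[
p:=|D\mathbf 1_E|(B)>2\min\big\{\Ha^{n-1}(E^1\cap\partial B),\,
\Ha^{n-1}(E^0\cap\partial B)\big\}.
\]
If the minimum is its first entry, set $G=E\cap B$ and $E'=E\setminus B$.
Otherwise, set $G=B\setminus E$ and $E'=E\cup B$. In both cases,
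$\Per(G)\le\frac32p$ and $\Per(E')\le\Per(E)-\frac12p$. Hence
\[
\kappa\Per(E)=\Big|\int_Eh\Big|\le\kappa\big(\Per(E)-\tfrac12p\big)+\Big|\int_Gh\Big|,
\]
that is,
\begin{equation}\label{kappa}
\kappa p\le2\Big|\int_Gh\Big| .
\end{equation}
If $R$ is the radius of $B$, then $|G|\le CR\Per(G)\le CRp$, and
\eqref{kappa} gives $R\ge c\kappa/\|h\|_\infty$. Moreover, large balls
centered on $\partial E$ are reducing. Thus the infimum $R_*$ of the radii
of reducing balls is positive and finite. Fix a reducing ball $B$ of radius
$R<2R_*$, with its set $G$.

Let $z\in\partial E$, and let $M(\rho)$ be either $|B(z,\rho)\cap E|$ or
$|B(z,\rho)\setminus E|$. Then $M>0$. For a.e.\ $\rho<R_*$ we have
$|D\mathbf 1_E|(B(z,\rho))\le2M'(\rho)$, since this ball is not reducing.
The isoperimetric inequality yields $cM^{1-1/n}\le3M'$. On integrating, and
using the relative isoperimetric inequality, we obtain
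\begin{equation}\label{density}
M(\rho)\ge c\rho^n,\qquad
c\rho^{n-1}\le|D\mathbf 1_E|(B(z,\rho))\le C\rho^{n-1}
\qquad\text{for $0<\rho<R_*$.}
\end{equation}
In particular, $p\ge cR^{n-1}$, and \eqref{testineq} follows from
\eqref{kappa}.

Finally, let $H$ be a hyperplane through the center of $B$, and set
\[
\Sigma=(\partial E\cap B)\cup\partial B\cup H,\qquad
\mu=|D\mathbf 1_E|\big|_B+\Ha^{n-1}\big|_{\partial B\cup H}.
\]
The support of $D\mathbf 1_G$ lies in $\Sigma\cap\overline B$. By
\eqref{density}, $\mu(B(z,\rho))\le C\rho^{n-1}$ for all balls. Given
$z\in\Sigma$ and $\rho>0$, one of three cases occurs:
\begin{itemize}
\item $B(z,\rho/2)$ meets $H$;
\item $\rho\le2R$ and $B(z,\rho/2)$ meets $\partial B$;
\item $z\in\partial E$ and $B(z,\rho/2)\subset B$, so that \eqref{density}
applies with radius $\rho/4$.
\end{itemize}
In each case $\mu(B(z,\rho))\ge c\rho^{n-1}$. Hence $\mu$ is comparable to
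$\Ha^{n-1}|_\Sigma$. Furthermore, $B(z,3\rho/4)$ contains two sets of
measure at least $c\rho^n$ such that no component of $\R^n\setminus\Sigma$
meets both in positive measure. They are cut out by the two sides of $H$,
by the two sides of $\partial B$, or by $E$ and its complement in
$B(z,\rho/4)$. The points of $B(z,\rho)$ within distance $\tau\rho$ of
$\Sigma$ have measure at most $C\tau\rho^n$. For small $\tau$, each of the
two sets therefore has a density point at distance greater than $\tau\rho$
from $\Sigma$. Thus $\Sigma$ is a Semmes surface.
\end{proof}

The next lemma explains the role of the bound $d\le n-1$.

\begin{lemma}\label{pack}
Let $\Sigma$ be a Semmes surface, and let $B$ be a ball of radius $R$. Then
$\sum r_Q^{n-1}\le CR^{n-1}$, where the sum runs over the cubes $Q$ which
are not flat, have $r_Q\le R$, and are such that $B_Q$ meets
$\Sigma\cap\overline B$.
\end{lemma}

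\begin{proof}
Consider first those cubes for which some $y_Q\in\Gamma\cap2B_Q$ satisfies
$\dist(y_Q,\Sigma)>r_Q/100$. On the ball $B(y_Q,r_Q/200)$, the distance
from $\Sigma$ is comparable to $r_Q$. Hence these balls have bounded
overlap. They lie in a fixed dilate of $B$, and so $\sum r_Q^d\le CR^d$.
Since $r_Q^{n-1}\le R^{n-1-d}r_Q^d$, the desired bound holds for these cubes.

For each remaining cube, $\Gamma\cap2B_Q$ lies within distance $r_Q/100$ of
$\Sigma$. As $Q$ is not flat, $\Sigma\cap3B_Q$ does not lie within distance
$r_Q/100$ of any hyperplane. Consequently,
\[
(\Sigma\cap2B_Q)\times[100r_Q,200r_Q]\subset Z_\varepsilon
\qquad\text{with $\varepsilon=1/20000$.}
\]
These product sets have bounded overlap, and each has measure at least
$cr_Q^{n-1}$ with respect to $d\Ha^{n-1}\,dt/t$. The conclusion follows
from \eqref{wgl}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Fix a finite family of cubes which are not flat. For each of them, let
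$\varphi_Q$ vanish outside $B_Q$, and equal
$\operatorname{sign}(v-v_{B_Q})$ minus its mean value on $B_Q$. Set
$h=\sum r_Q^{-1}\varphi_Q$. The corresponding partial sum in
\eqref{keyineq} equals $\int vh$, and we may assume that $h\ne0$. Let $B$,
$R$, $G$, $\Sigma$ be given by Lemma \ref{test}.

Since $\varphi_Q$ has mean zero, $\int_G\varphi_Q=0$ unless $B_Q$ meets
$\Sigma\cap\overline B$. In any case,
$|\int_G\varphi_Q|\le C\min\{r_Q,R\}^n$. In each generation with $r_Q>R$,
only boundedly many balls $B_Q$ meet $\overline B$. By Lemma \ref{pack},
\[
\Big|\int_Gh\Big|\le CR^{n-1}+C\sum_{r_k>R}\frac{R^n}{r_k}\le CR^{n-1}.
\]
Inequality \eqref{testineq} now bounds the partial sum by $C\int|\nabla v|$.
\end{proof}

\section{A linear chasing rule}\label{chase}

In this section, $X$ is any Euclidean space of finite dimension $q$. A
\emph{request} is a function of the form
\[
\omega_k(a)=\|L_ka-y_k\|\qquad\text{for $a\in X$,}
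\]
where $L_k$ is a linear map from $X$ into a normed space $Y_k$, and
$y_k\in Y_k$. Given requests $\omega_1,\omega_2,\dots$ and points
$a_1,a_2,\dots$ in $X$, we set $a_0=0$ and
\[
J_K(a)=\sum_{k=1}^K\big(|a_k-a_{k-1}|+\omega_k(a_k)\big).
\]

\begin{theorem}\label{chasing}
Assume that $\|L_k\|\le1$ for all $k$. There exist linear maps
$\Lambda_k:Y_1\times\dots\times Y_k\to X$, the choice of $\Lambda_k$
depending only on $L_1,\dots,L_k$, such that the points
$\hat a_k=\Lambda_k(y_1,\dots,y_k)$ satisfy
\[
J_K(\hat a)\le C_qJ_K(a)
\]
for every $K$, all data $(y_k)$ and every sequence $(a_k)$. The constant
$C_q$ depends only on $q$.
\end{theorem}

If only $\|L_k\|\le M$, with $M\ge1$, then the same statement holds with
constant $MC_q$, as one sees by dividing the norms of the spaces $Y_k$ by $M$.

\begin{proof}
We argue by induction on $q$, the case $q=0$ being trivial.

\emph{Grouping the requests.} Set $k_0=0$. Let $k_i$ be the first
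$k>k_{i-1}$, if any, for which the map $(L_j)_{k_{i-1}<j\le k}$, with values
in the $\ell^1$ sum of the spaces $Y_j$, has norm at least $1$. Call this
map $L_i'$, and call $y_i'$ the corresponding array of data. Then
$1\le\|L_i'\|\le2$, and
\[
\omega_i'(a):=\|L_i'a-y_i'\|=\sum_{k_{i-1}<j\le k_i}\omega_j(a).
\]
By the Hahn--Banach theorem, there exists a functional $\phi_i$ of norm at
most $1$ such that $\phi_i(L_i'a)=\xi_i\cdot a$ for a unit vector $\xi_i$.
Fix any unit vector $\xi_0$, and choose the signs successively so that
$\xi_i\cdot\xi_{i-1}\ge0$. Set $t_0=0$, $t_i=\phi_i(y_i')$, and
$H_i=\{a:\xi_i\cdot a=t_i\}$. Then
\begin{equation}\label{hyper}
\dist(a,H_i)\le\omega_i'(a)\qquad\text{for $a\in X$ and $i\ge1$.}
\end{equation}

\emph{Definition of the rule.} Let $\zeta_i=\xi_{i-1}+\xi_i$, so that
$|\zeta_i|\ge\sqrt2$. The reflection
\[
R_ia=a-2\,\frac{\zeta_i\cdot a-t_{i-1}-t_i}{|\zeta_i|^2}\,\zeta_i
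\]
exchanges $H_{i-1}$ and $H_i$, and
\begin{equation}\label{refl}
|R_ia-a|\le\sqrt2\,\dist(a,H_{i-1})\qquad\text{for $a\in H_i$.}
\end{equation}
Let $U_0$ be the identity of $H_0$, and let $U_i=R_iU_{i-1}$, an isometry
from $H_0$ onto $H_i$. The linear part of $U_i$ depends only on
$L_1,\dots,L_{k_i}$, and $U_i(0)$ is linear in $y_1,\dots,y_{k_i}$. Thus
\[
\omega_i''(e)=\omega_i'(U_ie)+|U_ie-U_{i-1}e|
\]
is a request on the $(q-1)$-dimensional space $H_0$. Its linear map has
norm at most $4$ and depends only on $L_1,\dots,L_{k_i}$. Its datum is
linear in $y_1,\dots,y_{k_i}$. Let $\hat e_i\in H_0$ be the points given by
the induction assumption for these requests, with $\hat e_0=0$. Define
\[
\hat b_i=U_i\hat e_i,\qquad
\hat a_k=\hat b_i\quad\text{for $k_i\le k<k_{i+1}$,}
\]
where $k_{i+1}=\infty$ if it does not exist. These points depend on the
maps and on the data in the required way.

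\emph{The estimate.} Fix $K$ and $(a_k)$. Let $I$ be the largest index such
that $k_I\le K$. Denote by $J'$ and $J''$ the analogues of $J_I$ for the
requests $\omega_i'$ and $\omega_i''$. If $k_{i-1}<k\le k_i$, then
\begin{equation}\label{freeze}
\sum_{k_{i-1}<j\le k}\omega_j(a_k)\le
\sum_{k_{i-1}<j\le k}\big(\omega_j(a_j)+|a_j-a_{j-1}|\big).
\end{equation}
Indeed, $\omega_j(a_k)\le\omega_j(a_j)+\sum_{j<l\le k}\|L_j(a_l-a_{l-1})\|$,
and $\sum_{k_{i-1}<j<l}\|L_jw\|\le|w|$ for $l\le k_i$ and $w\in X$.

By \eqref{freeze}, the sequence $(a_{k_i})$ has $J'\le2J_K(a)$. Let $b_i$
be the orthogonal projection of $a_{k_i}$ onto $H_i$. Since $\omega_i'$ is
$2$-Lipschitz, \eqref{hyper} implies that $J'(b)\le10J_K(a)$. Set
$e_i=U_i^{-1}b_i$. By \eqref{refl},
\begin{gather*}
|U_ie_i-U_{i-1}e_i|=|b_i-R_ib_i|\le\sqrt2\,|b_i-b_{i-1}|,\\
|e_i-e_{i-1}|=|R_ib_i-b_{i-1}|\le(1+\sqrt2)\,|b_i-b_{i-1}| .
\end{gather*}
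Hence $J''(e)\le4J'(b)$. The triangle inequality and the induction
assumption give
\[
J'(\hat b)\le J''(\hat e)\le4C_{q-1}J''(e)\le160\,C_{q-1}J_K(a).
\]
The sum of the requests with $k_{i-1}<j<k_i$ is $1$-Lipschitz. Therefore
$J_{k_I}(\hat a)\le2J'(\hat b)$. For the same reason, and by
\eqref{freeze}, the remaining terms of $J_K(\hat a)$ satisfy
\[
\sum_{k_I<j\le K}\omega_j(\hat b_I)\le
\sum_{k_I<j\le K}\omega_j(a_K)+|a_K|+|\hat b_I|\le2J_K(a)+J'(\hat b).
\]
The statement follows, with $C_q=480\,C_{q-1}+2$.
\end{proof}

\section{Proof of the main results}\label{proofs}

We denote by $\hat Q$ the parent of a cube $Q$, and by $Q_k(x)$ the cube of
$\D_k$ containing $x$. Any quantity indexed by the parent of $\Gamma$ is
understood to be zero. We say that $(Q,R)$ is a \emph{pair of level $k$} if
$Q\in\D_k$, $R\in\D_{k-1}$ and $|x_Q-x_R|\le9r_k$. Each cube belongs to
boundedly many pairs, and $(Q,\hat Q)$ is a pair.

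We begin with the restriction estimate.

\begin{lemma}\label{restrict}
For every $u\in W^{m,1}(\R^n)$, we have
$\|\Tr u\|_{\mathcal T}\le C\|u\|_{W^{m,1}}$. Moreover, if $u_i\to0$ weakly
in $W^{m,1}(\R^n)$, then $(\Tr u_i)^\top\to0$ strongly in $L^1(\sigma)$.
\end{lemma}

\begin{proof}
Assume first that $u\in C_0^\infty(\R^n)$, and set $F=\Tr u$ and
$v=\nabla^{m-1}u$. We attach to each cube $Q$ one or two \emph{regions},
each with a \emph{direction}, and a number $\delta_Q$.

If $Q$ is not flat, its only region is $B_Q$, with direction $0$, and
$\delta_Q=r_Q^{-1}\int_{B_Q}|v-v_{B_Q}|$. If $Q$ is flat, its regions are
\[
\{z\in B_Q:(z-x_Q)\cdot\nu>r_Q/5\},\qquad\text{with directions $\nu=\pm\nu_Q$,}
\]
and $\delta_Q$ is the integral of $|\nabla^mu|$ over their union. By
\eqref{flat}, the distance from $\Gamma$ is comparable to $r_Q$ on the
regions of a flat cube. Hence the regions of all the flat cubes have
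bounded overlap. Together with Theorem \ref{key}, this shows that
$\sum_Q\delta_Q\le C\|\nabla^mu\|_{L^1}$. In terms of the functions
$\epsilon_k(x)=r_k^{-d}\delta_{Q_k(x)}$, this reads
\begin{equation}\label{eps}
\sum_{k=0}^\infty\int_\Gamma\epsilon_k\,d\sigma\le C\|\nabla^mu\|_{L^1}.
\end{equation}

Given a region $D$ of $Q$, let $P_D$ be the orthogonal projection of $u$ in
$L^2(D)$ onto the polynomials of degree at most $m-1$. Up to similarities,
there are only two regions, and both are convex. The Poincar\'e inequality,
of order $m$ if $Q$ is flat and of order $m-1$ otherwise, yields
\begin{equation}\label{poinc}
\|u-P_D\|_{L^1(D)}\le Cr_Q^m\delta_Q .
\end{equation}
Since $u$ is smooth, $\delta_Q=O(r_Q^n)$. Hence, for $|\alpha|\le m-1$,
$\partial^\alpha P_D(y)\to\partial^\alpha u(y)$ as $Q$ shrinks to $y$,
whichever regions are chosen.

Let $(Q,R)$ be a pair, and let $D$ be a region of $R$, with direction
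$\nu$. Choose a region $D'$ of $Q$ whose direction $\nu'$ satisfies
$\nu\cdot\nu'\ge0$. We say that $D'$ \emph{follows} $D$. By \eqref{flat},
both regions contain the ball with center $x_Q+r_R(\nu+\nu')$ and radius
$r_R/4$. From \eqref{poinc} and the identity $m-n=s-d$, we deduce that
\begin{equation}\label{step}
\sup_{B_R}|\partial^\alpha(P_D-P_{D'})|\le
Cr_R^{s-|\alpha|}\,r_R^{-d}(\delta_R+\delta_Q)\qquad\text{for every $\alpha$.}
\end{equation}
Starting from $\Gamma$, select for each cube $Q$ a region which follows the
region selected for $\hat Q$. Let $P_Q$ be its polynomial.

Fix $x\in\Gamma$, and write $P_k=P_{Q_k(x)}$. The coefficients of $P_0$ at
$x$ are bounded by $C\|u\|_{L^1}$. Summing \eqref{step} over the cubes
containing $x$ gives, for $|\alpha|\le s$,
\begin{equation}\label{var}
|\partial^\alpha P_0(x)|+\sum_{k=0}^\infty|\partial^\alpha(P_{k+1}-P_k)(x)|
\le C\|u\|_{L^1}+C\sum_{k=0}^\infty\epsilon_k(x).
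\end{equation}
In particular, $\|F\|_{L^1(\sigma)}\le C\|u\|_{W^{m,1}}$.

Let now $y\in\Gamma\cap B(x,r_k)$. Consecutive cubes in the list
$Q_k(x),Q_{k+1}(y),Q_{k+2}(y),\dots$ form pairs. Starting from the region
selected for $Q_k(x)$, choose regions of these cubes which follow one
another. They need not be the selected ones. By \eqref{step},
\begin{equation}\label{taylor}
r_k^{|\alpha|-s}|\partial^\alpha(u-P_k)(y)|\le C\epsilon_k(x)
+C\sum_{j>k}2^{-(j-k)(s-|\alpha|)}\epsilon_j(y)\qquad\text{for $|\alpha|<s$.}
\end{equation}

Next, let $T_k$ be the Taylor polynomial of $P_k$ at $x$ of degree
$\lfloor s\rfloor$, and set $A_k=T_k^\top$. Then $A_k\to F^\top(x)$. The
discarded terms are controlled by
$b_k=\sum_{|\gamma|>s}r_k^{|\gamma|-s}|\partial^\gamma P_k(x)|$. By
\eqref{step}, $b_{k+1}\le\theta b_k+C\epsilon_k(x)+C\epsilon_{k+1}(x)$,
where $\theta=2^{s-\lfloor s\rfloor-1}<1$. Thus $\sum_kb_k$ is also bounded
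by the right-hand side of \eqref{var}. Using $T_k$ in the definition of
$\omega_F$, we infer from \eqref{taylor} that
\[
\omega_F(x,r_k;A_k)\le Cb_k+C\epsilon_k(x)
+C\sum_{j>k}2^{-c(j-k)}\fint_{B(x,r_k)}\epsilon_j\,d\sigma .
\]
By Fubini's theorem, the averaging operators here are uniformly bounded on
$L^1(\sigma)$. Sum over $k$, integrate in $x$, and use \eqref{eps} and
\eqref{var}. The result is $\|VF\|_{L^1(\sigma)}\le C\|u\|_{W^{m,1}}$.

A general $u$ is the sum of a series of functions in $C_0^\infty(\R^n)$
whose norms add up to at most $2\|u\|_{W^{m,1}}$. At a.e.\ $x$, the
corresponding sequences $(A_k)$ have summable costs. Since the cost
dominates $\sup_k|A_k|$, their termwise sum converges to $(\Tr u)^\top(x)$.
Its cost is at most the sum of the costs. This proves the first assertion.

As for the second one, let $s$ be an integer. Let $Y$ be the $\ell^1$ sum,
over all $Q$, of the spaces of polynomials of degree at most $m-1$, with
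norms $r_Q^{d-s}\sup_{B_Q}|\cdot|$. By \eqref{eps} and \eqref{step}, the
linear map $u\mapsto(P_Q-P_{\hat Q})_Q$ extends to a bounded map from
$W^{m,1}(\R^n)$ into $Y$. Moreover,
\[
(\Tr u)^\top=\sum_Q\mathbf 1_Q\,\nabla^s(P_Q-P_{\hat Q}),
\]
and the right-hand side defines a bounded map from $Y$ into $L^1(\sigma)$.
It remains to note that $Y$ is isomorphic to $\ell^1$, where weakly
convergent sequences converge strongly.
\end{proof}

We turn to the extension. Given $F^\circ$ and a cube $Q$, set
$\omega_Q(A)=\omega_F(x_Q,16r_Q;A)$. For a family $\mathbf A=(A_Q)$ of
elements of $X$ indexed by the cubes, define
\[
\mathcal E(\mathbf A)=\sum_Q\sigma(Q)\big(|A_Q-A_{\hat Q}|+\omega_Q(A_Q)\big).
\]
If this sum is finite, then the functions $x\mapsto A_{Q_k(x)}$ converge,
a.e.\ and in $L^1(\sigma)$, to a function $A_\infty$.

\begin{lemma}\label{extend}
If $\mathcal E(\mathbf A)<\infty$, then there exists
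$u\in B^m_{1,1}(\R^n)$, depending linearly on $(F^\circ,\mathbf A)$, such that
\[
\Tr u=(F^\circ,A_\infty)\qquad\text{and}\qquad
\|u\|_{B^m_{1,1}}\le C\big(\|F^\circ\|_{L^1(\sigma)}+\mathcal E(\mathbf A)\big).
\]
\end{lemma}

\begin{proof}
Let $P$ be a polynomial of degree at most $s$, let $B$ be a ball of radius
$r$, and let $E\subset B$ with $\sigma(E)>0$. The mean value theorem and a
descending induction on $|\alpha|$ show that
\begin{equation}\label{poly}
\sup_B|\partial^\alpha P|\le Cr^{s-|\alpha|}\Big(|P^\top|
+\sum_{|\gamma|<s}r^{|\gamma|-s}\Big|\fint_E\partial^\gamma P\,d\sigma\Big|\Big).
\end{equation}
In this proof, $P_Q$ denotes the polynomial of degree at most $s$ such that
$P_Q^\top=A_Q$ and, for $|\alpha|<s$, the function
$f_\alpha-\partial^\alpha P_Q$ has $\sigma$-mean zero on $B(x_Q,16r_Q)$.
These conditions form a triangular system, so that $P_Q$ exists, is unique,
and is linear in $(F^\circ,A_Q)$. Apply \eqref{poly} to the difference
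between $P_Q$ and any competitor in the definition of $\omega_Q(A_Q)$. It
follows that $P_Q$ attains this infimum up to a factor $C$.

Let $(Q,R)$ be a pair of level $k$. Then $Q$ lies in both $B(x_Q,16r_Q)$
and $B(x_R,16r_R)$. By \eqref{poly} with $E=Q$,
\begin{equation}\label{pairs}
\sup_{B_Q}|\partial^\alpha(P_Q-P_R)|\le Cr_k^{s-|\alpha|}e(Q,R)
\qquad\text{for every $\alpha$,}
\end{equation}
where $e(Q,R)=|A_Q-A_R|+\omega_Q(A_Q)+\omega_R(A_R)$. Let $e_k$ be the sum
of $r_k^de(Q,R)$ over the pairs of level $k$. We claim that
\begin{equation}\label{sum}
\sum_{k\ge1}e_k\le C\mathcal E(\mathbf A).
\end{equation}
Only the terms $|A_Q-A_R|$ require an argument. Such a term is at most the
sum of $|A_S-A_{\hat S}|$ over the cubes $S$ which are ancestors of exactly
one of $Q$ and $R$, each cube counting as its own ancestor. Fix
$S\in\D_j$. It occurs for no pair of level less than $j$, and for boundedly
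many pairs of level $j$. If it occurs for a pair of level $k>j$, then one
cube of the pair is disjoint from $S$, and the other lies in
$\{x\in S:\dist(x,\Gamma\setminus S)\le11r_k\}$. By \eqref{thin}, the
number of these pairs is at most $Cr_k^{-d}2^{-\eta(k-j)}\sigma(S)$.
Summing over $k$ and $S$ proves \eqref{sum}.

Let $\Omega_k=\{z:\dist(z,\Gamma)<r_k\}$. Choose functions
$\psi_Q\in C_0^\infty(B(x_Q,3r_k))$, for $Q\in\D_k$, whose sum is $1$ on
$\Omega_k$. Choose also $\chi_k\in C_0^\infty(\Omega_k)$, equal to $1$ near
$\Gamma$. We may assume that the derivatives of order $j\le m+1$ of these
functions are bounded by $Cr_k^{-j}$. Define
\[
v_k=\sum_{Q\in\D_k}\psi_QP_Q,\qquad w_0=\chi_0v_0,\qquad
w_k=\chi_k(v_k-v_{k-1})\quad\text{for $k\ge1$.}
\]
On $\Omega_k$ we have $v_k-v_{k-1}=\sum\psi_Q\psi_R(P_Q-P_R)$, the sum
being over the pairs of level $k$. Since $n+s-d=m$, inequality
\eqref{pairs} gives
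\[
\|\nabla^jw_k\|_{L^1}\le Cr_k^{m-j}e_k\qquad\text{for $0\le j\le m+1$.}
\]
By \eqref{poly}, the same holds for $k=0$, with
$e_0=|A_\Gamma|+\|F^\circ\|_{L^1(\sigma)}$. Therefore
\[
\|w_k\|_{B^m_{1,1}}\le
C\|w_k\|_{L^1}^{\frac1{m+1}}\|w_k\|_{W^{m+1,1}}^{\frac m{m+1}}\le Ce_k .
\]
The series $u=\sum_kw_k$ converges in
$B^m_{1,1}(\R^n)\subset W^{m,1}(\R^n)$, with the stated bound.

The partial sum $w_0+\dots+w_k$ agrees with $v_k$ near $\Gamma$. Near a
point of $R\in\D_{k-1}$ we have $v_k-P_R=\sum\psi_Q(P_Q-P_R)$, where only
pairs $(Q,R)$ occur. Hence
\[
\sum_{R\in\D_{k-1}}\int_R|\partial^\alpha(v_k-P_R)|\,d\sigma\le Ce_k
\qquad\text{for $|\alpha|\le s$.}
\]
For $|\alpha|<s$, also
$\sum_{R\in\D_{k-1}}\int_R|\partial^\alpha P_R-f_\alpha|\,d\sigma\le Ce_k$.
Finally, $P_R^\top=A_R$. Since $e_k\to0$, the traces of the partial sums
converge to $(F^\circ,A_\infty)$ in $L^1(\sigma)$.
\end{proof}

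Our last lemma evaluates $V$ on jets with no lower-order part.

\begin{lemma}\label{zero}
Let $s$ be an integer, and let $F=(0,h)$. Then $VF(x)=|h(x)|$ if
$h(x)\in S^s\N(x)$, and $VF(x)=\infty$ otherwise.
\end{lemma}

\begin{proof}
Clearly $VF(x)\ge|h(x)|$. Suppose that a sequence of finite cost converges
to $h(x)$. Replacing its first $K$ terms by zero, and letting $K\to\infty$,
shows that $VF(x)\le|h(x)|$. It remains to identify the limits of sequences
of finite cost.

Denote by $Az$ the contraction of $A\in X$ with $z\in\R^n$. Then
$\omega_F(x,r;A)$ is comparable to
\[
\frac1r\fint_{B(x,r)}|A(y-\bar y)|\,d\sigma(y).
\]
The lower bound comes from the terms with $|\alpha|=s-1$. The upper bound
comes from the polynomial $A(y-\bar y,\dots,y-\bar y)/s!$.

Let $A_k\to A$ have finite cost. Contracting the tensors $A_k$ with $s-1$
fixed vectors shows that every such contraction of $A$ belongs to $\N(x)$.
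Hence $Az=0$ for $z\perp\N(x)$, that is, $A\in S^s\N(x)$. Conversely, if
$a_k\to a$ is as in the definition of a Dini normal, then the sequence
$a_k^{\otimes s}$ has finite cost. By polarization, the tensors
$a^{\otimes s}$ with $a\in\N(x)$ span $S^s\N(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Condition (ii) implies (i) by the embedding $B^m_{1,1}\subset W^{m,1}$.
Condition (i) implies (iii) by Lemma \ref{restrict}. Assume (iii).

The function $\omega_Q$ is a request, in the sense of Section \ref{chase}.
Its normed space consists of the arrays $(f_\alpha)_{|\alpha|<s}$ on
$\Gamma\cap B(x_Q,16r_Q)$, with the weighted $L^1$ norm from the definition
of $\omega_F$, modulo the arrays of polynomials of degree less than $s$.
Its linear map is independent of $F$ and has norm at most $C$. Its datum is
the class of $F^\circ$.

For each $x$, apply Theorem \ref{chasing} to the requests
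$\omega_{Q_0(x)},\omega_{Q_1(x)},\dots$. The point chosen in response to
$\omega_Q$ depends only on $Q$ and its ancestors, and not on $x\in Q$. Call
it $A_Q$. The family $\mathbf A=(A_Q)$ is linear in $F^\circ$. Observe that
\begin{equation}\label{shift}
\omega_{Q_k(x)}(A)\le C\omega_F(x,r_{k-5};A)\qquad\text{for $k\ge5$,}
\end{equation}
and that $\omega_{Q_k(x)}(0)\le C\|F^\circ\|_{L^1(\sigma)}$ for $k<5$. As a
competitor in Theorem \ref{chasing}, we can use any sequence from
\eqref{cost} preceded by five zeros. Taking the infimum at each $x$, and
then integrating, yields
\begin{equation}\label{tree}
\mathcal E(\mathbf A)\le
C\big(\|F^\circ\|_{L^1(\sigma)}+\|V^\circ F\|_{L^1(\sigma)}\big).
\end{equation}
If $s$ is not an integer, Lemma \ref{extend} concludes the proof.

Let $s$ be an integer. The limit $A_\infty$ may differ from $g=F^\top$, and
we correct it as follows. Fix $K\ge5$, and define a family $\mathbf A^K$
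which agrees with $\mathbf A$ in the generations before $K$. For
$Q\in\D_K$, set $A_Q^K=g_Q:=\fint_Qg\,d\sigma$. On the descendants of $Q$,
apply Theorem \ref{chasing} anew, with the origin of $X$ moved to $g_Q$.

The requests are $C$-Lipschitz, and
$\sum_{Q\in\D_k}\sigma(Q)|A_Q|\le\mathcal E(\mathbf A)$ for every $k$.
Hence the generations up to $K$ contribute at most
$C(\mathcal E(\mathbf A)+\|g\|_{L^1(\sigma)})$ to
$\mathcal E(\mathbf A^K)$. The later generations contribute
$\int_\Gamma\tau_K\,d\sigma$, where
\[
\tau_K(x)=\sum_{k>K}\big(|A^K_{Q_k(x)}-A^K_{Q_{k-1}(x)}|
+\omega_{Q_k(x)}(A^K_{Q_k(x)})\big).
\]
Let $V_K(x)$ be the infimum, over the sequences converging to $g(x)$, of
the part of the series in \eqref{cost} with $k\ge K-4$. This part dominates
$|A_{K-4}-g(x)|$. By Theorem \ref{chasing} and \eqref{shift},
\[
\tau_K(x)\le C|g_{Q_K(x)}-g(x)|+CV_K(x).
\]
As $K\to\infty$, the first term tends to zero in $L^1(\sigma)$. So does the
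second one, since $V_K\le VF$, and $V_K\to0$ wherever $VF$ is finite.
Moreover, $|A^K_\infty(x)-g_{Q_K(x)}|\le\tau_K(x)$. Hence
$A^K_\infty\to g$ in $L^1(\sigma)$.

We may assume that $F\ne0$. For large $K$, Lemma \ref{extend} then provides
a function $u_1$ such that
\[
\|u_1\|_{B^m_{1,1}}\le C\|F\|_{\mathcal T},\qquad F-\Tr u_1=(0,h),\qquad
\|h\|_{L^1(\sigma)}\le\tfrac14\|F\|_{\mathcal T}.
\]
Since $V$ is subadditive, Lemma \ref{restrict} shows that $V(0,h)$ is
finite a.e. By Lemma \ref{zero}, it equals $|h|$. Thus
$\|F-\Tr u_1\|_{\mathcal T}\le\frac12\|F\|_{\mathcal T}$. Repeat the
construction with $F-\Tr u_1$ in place of $F$, and continue in this way.
The resulting series $\sum_iu_i$ converges in $B^m_{1,1}(\R^n)$, has norm
at most $C\|F\|_{\mathcal T}$, and has trace $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}]
Combine Theorem \ref{main} with Lemma \ref{zero}.
\end{proof}

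\begin{proof}[Proof of Theorem \ref{linear}]
(i) The restriction estimate follows from Lemma \ref{restrict}, because
$V^\circ F\le VF$. The family $\mathbf A$ in \eqref{tree} was constructed
linearly from $F^\circ$ alone. Inserting it into Lemma \ref{extend} defines
the required right inverse, which we call $T$.

(ii) Assume that $\N(x)=\{0\}$ a.e., and that $\|F\|_{\mathcal T}<\infty$.
The jet $F-\Tr(TF^\circ)$ is a trace of the form $(0,h)$. By Theorem
\ref{normal}, $h=0$. Hence $F\mapsto TF^\circ$ is a bounded linear right
inverse of $\Tr$.

For the converse, we use the incompatibility of $L^1$ with $\ell^1$, as in
the proof of Peetre's theorem in \cite{PW}. Assume that $\N(x)\neq\{0\}$ on
a set of positive measure. Apply the Jankov--von Neumann selection theorem
to the Borel set of those $(x,(a_k))$ which satisfy the condition defining
Dini normals, with $|\lim a_k|=1$. We obtain a measurable field of unit
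vectors $a(x)\in\N(x)$ on a set $E$ with $\sigma(E)>0$. By Lemma
\ref{zero}, the linear map $\varphi\mapsto(0,\varphi\,a^{\otimes s})$ is
bounded from $L^1(E,\sigma)$ into the trace space.

As $\sigma$ has no atoms, there exist functions $\varphi_i:E\to\{-1,1\}$
which tend weakly to zero in $L^1(E,\sigma)$. A bounded linear right
inverse would produce a weakly null sequence $u_i$ in $W^{m,1}(\R^n)$ with
$(\Tr u_i)^\top=\varphi_i\,a^{\otimes s}$. This contradicts Lemma
\ref{restrict}.
\end{proof}

In codimension one, the condition in Theorem \ref{linear} takes a familiar
form. Set $\beta(x,r)=\min_{|a|=1}\beta(x,r;a)$.

\begin{proposition}\label{codim}
Let $d=n-1$. Then $\N(x)\ne\{0\}$ if and only if
$\sum_k\beta(x,r_k)<\infty$. The set of these points is $(n-1)$-rectifiable.
\end{proposition}

\begin{proof}
The condition is clearly necessary. For the converse, note that the points
of $\Gamma\cap B(x,r)$ within distance $tr$ of an $(n-2)$-plane have
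measure at most $Ctr^{n-1}$. Hence $\beta(x,r;e)+\beta(x,r;e')\ge c$ for
orthonormal vectors $e,e'$. Let $a\neq a'$ be unit vectors with
$a\cdot a'\ge0$. Choosing $e$ and $e'$ parallel to $a+a'$ and $a-a'$ gives
\[
|a-a'|\le C\big(\beta(x,r;a)+\beta(x,r;a')\big).
\]
Let $a_k$ attain $\beta(x,r_k)$, with signs such that
$a_k\cdot a_{k+1}\ge0$. Since $\beta(x,r_{k+1};a)\le C\beta(x,r_k;a)$, we
obtain $|a_{k+1}-a_k|\le C\beta(x,r_k)$. Thus $a_k$ converges to a unit
Dini normal.

If $a$ is a nonzero Dini normal at $x$, then $\beta(x,r;a)\to0$ as $r\to0$.
By the lower regularity of $\sigma$, $a\cdot(y-x)=o(|y-x|)$ as $y\to x$ in
$\Gamma$. So $\Gamma$ has a tangent hyperplane at $x$, and the set of such
points is rectifiable \cite[Chapter 15]{Mt}.
\end{proof}

Finally, we show that the dimension cannot exceed $n-1$ in Theorem
\ref{main}.

\begin{proposition}\label{sharp}
Let $n-1<d<n$ and $m\ge1$. There exist a $d$-regular set $\Gamma$ and a
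function $u\in W^{m,1}(\R^n)$ such that $V(\Tr u)\notin L^1(\sigma)$.
\end{proposition}

\begin{proof}
Let $\theta=d-n+1$, so that $s=m-1+\theta$ and $X=\{0\}$. Let
$K\subset[0,1]$ be a self-similar Cantor set of dimension $\theta$
containing $0$. Let $\Gamma$ be the dilate of
$[0,1]^{n-1}\times(K\cup(-K))$ with diameter $1$. Choose
$\chi\in C_0^\infty(\R^n)$ equal to $1$ near $\Gamma$, and let
$u_\varepsilon$ be the mollification at scale $\varepsilon$ of
\[
\chi(x)\operatorname{sign}(x_n)\,x_n^{m-1}/(m-1)! .
\]
The derivatives of order $m$ of this function are finite measures. Hence
the functions $u_\varepsilon$ are bounded in $W^{m,1}(\R^n)$.

For small $\varepsilon$, we have $\partial_n^{m-1}u_\varepsilon=\pm1$ on
$\Gamma\cap\{\pm y_n>\varepsilon\}$. If $x\in\Gamma$, $|x_n|\le r_k/2$ and
$r_k\ge C\varepsilon$, then each of these two sets carries a fixed fraction
of $\sigma(B(x,r_k))$. On the other hand, $\partial_n^{m-1}P$ is constant
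whenever $\deg P\le s$. Therefore
$\omega_{\Tr u_\varepsilon}(x,r_k;0)\ge cr_k^{-\theta}$ on a set of measure
at least $cr_k^\theta$. Summing over $k$ gives
\[
\|V(\Tr u_\varepsilon)\|_{L^1(\sigma)}\ge c\log(1/\varepsilon)
\qquad\text{for small $\varepsilon$.}
\]
The functional $u\mapsto\|V(\Tr u)\|_{L^1(\sigma)}$ is a supremum of
continuous seminorms on $W^{m,1}(\R^n)$. By the uniform boundedness
principle, it is infinite at some $u$.
\end{proof}

\end{document}
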